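\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\W}{{\cal W}}
\newcommand{\Z}{\mathbb{Z}}

\title{A well-quasi-ordered class can interpret all planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hereditary class of graphs that is well-quasi-ordered by induced subgraphs and in which
fixed first-order formulas define every planar graph, with only a linear increase in size.
It follows that monadic second-order model checking on this class is as hard as on the class of all graphs.
This settles a question of Lozin, Razgon and Zamaraev \cite{LRZ}.
\end{abstract}

\section{Introduction}

A hereditary class of graphs is well-quasi-ordered ({\sc wqo}) if it has no infinite antichain under the induced
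subgraph relation. This is a severe restriction. For instance, no class of unbounded treewidth that excludes a biclique as a subgraph
satisfies it \cite{ALR}. Daligault, Rao and Thomass\'e \cite{DRT} asked whether it forces bounded clique-width,
in which case every problem definable in monadic second-order logic ({\sc mso}, with quantification over sets of vertices)
would be solvable in polynomial time on every {\sc wqo} class \cite{CMR,OS}.
Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} recently proved that clique-width is bounded if the class remains {\sc wqo} when vertices
carry two labels. Without labels the answer is negative, as Lozin, Razgon and Zamaraev \cite{LRZ} showed with the class of
\emph{power graphs}.

Their example leaves open how complicated a {\sc wqo} class can be. The $n$-th power graph is a path together with about $\log_2 n$
disjoint cliques, so its clique-width is $O(\log n)$, and the authors of \cite{LRZ} asked whether {\sc mso} model checking might still be
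tractable on {\sc wqo} classes. Dawar and Sankaran \cite{DS} later proved that the power graphs have an undecidable {\sc mso} theory.
They did so by defining grids in these graphs with {\sc mso} formulas that use set parameters.

In this paper we show that a {\sc wqo} class can be as complicated as the class of planar graphs, already for first-order
logic without parameters. The example takes one line. Join two integers $x$ and $y$ when the exponent of $2$ in
$$(x-y)^3-(x-y)$$
is odd, and let $\W$ be the class of finite induced subgraphs of this graph. We prove that $\W$ is {\sc wqo}, and that
there are two first-order formulas which define every $n$-vertex planar graph inside some graph of $\W$ with $O(n)$ vertices.
The same class $\W$ serves for graphs of bounded genus, graphs excluding an apex minor, graphs of bounded clique-width and unit interval graphs.
In particular, every {\sc mso} problem on arbitrary graphs reduces in polynomial time to an {\sc mso} problem on $\W$.
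So the question of \cite{LRZ} has a negative answer, unless P${}={}$NP.

The class $\W$ lies immediately above the range of the theorem of \cite{DMT}: each of its proper hereditary subclasses
is {\sc wqo} with labels and has bounded clique-width. We do not determine all the classes that can be interpreted in {\sc wqo} classes.
A natural next case is that of the three-dimensional grids, which cannot be obtained from planar graphs by first-order means \cite{GPP,HJ}.

Our proof that $\W$ is {\sc wqo} follows the plan of \cite{LRZ}: a graph either has a long path-like part and then
contains all small graphs of the class, or it has a simple decomposition. In the power graphs the path-like part is an interval of integers.
Here it only has to be an interval \emph{modulo some power of two}. The higher binary digits are then free, and we use them to store a tree.
Graphs built from layers, with all or none of the edges between two non-consecutive layers, were studied by Brignall and Cocks \cite{BC}.

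Section~\ref{mainres} contains the definitions and the precise statement. The interpretation and its algorithmic consequence are in
Section~\ref{secint}, and well-quasi-ordering is proved in Section~\ref{secwqo}.

\section{The main result}
\label{mainres}

For an integer $d\ne 0$, let $\nu(d)$ be the exponent of $2$ in $d$, and put $\nu(0)=\infty$. Define
$$\omega(d)=\nu(d^3-d)=\nu(d-1)+\nu(d)+\nu(d+1).$$
Note that $\omega(-d)=\omega(d)$. Let $W$ be the graph on $\Z$ in which $x$ and $y$ are adjacent if and only if $\omega(x-y)$ is finite and odd.
For example, the neighbours of $0$ among $1,\ldots,9$ are $2,3,5,6,8$.
The class $\W$ consists of all graphs isomorphic to finite induced subgraphs of $W$.
The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{arith}
Let $t\ge 2$ and $d\equiv\delta \pmod{2^t}$.
\begin{enumerate}
\item[(a)] If $|\delta|\le 1$, then $\omega(d)=\nu(d-\delta)+|\delta|$.
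\item[(b)] If $2\le|\delta|\le 2^t-2$, then $\omega(d)=\omega(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta=0$, then $d-1$ and $d+1$ are odd. If $\delta=\pm1$, then $d$ is odd and $d+\delta\equiv 2\pmod 4$. This proves (a).
In case (b), none of $\delta-1,\delta,\delta+1$ is divisible by $2^t$, so adding a multiple of $2^t$ does not change their exponents.
\end{proof}

We now describe the graphs to be interpreted. A \emph{layering} of a graph $H$ is a function $\lambda:V(H)\to\{0,\ldots,m\}$ such that
$|\lambda(u)-\lambda(v)|\le 1$ for every edge $uv$. The sets $\lambda^{-1}(p)$ are the \emph{layers}, and $H_p$ is the subgraph induced by layers $p$ and $p+1$.
For a graph $F$ and $U\subseteq V(F)$, let $\mu_F(U)$ be the number of distinct sets $N_F(x)\setminus U$ with $x\in U$.

A \emph{layered decomposition} of $H$ consists of a layering and a rooted binary tree $T$ whose leaves are the vertices of $H$.
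Write $U_t$ for the set of leaves in the subtree rooted at a node $t$. The \emph{width} of the decomposition is
$$\max_{p,\,t}\ \mu_{H_p}\big(U_t\cap V(H_p)\big),$$
and the \emph{layered clique-width} of $H$ is the smallest width of a layered decomposition.
Closely related notions appear in \cite{GPP,HJ}. It is a dense analogue of layered treewidth \cite{DMW}:
a graph has \emph{layered treewidth} at most $k$ if it has a layering and a tree-decomposition in which each bag contains at most $k$ vertices of each layer.

\begin{lemma}\label{ltw}
A graph of layered treewidth at most $k$ has layered clique-width at most $2k+4^k$.
\end{lemma}

\begin{proof}
Keep the layering and root the tree-decomposition. For each vertex $v$, attach a new leaf with bag $\{v\}$ to a node whose bag contains $v$.
Duplicate nodes so that each has at most two children. For a node $t$, let $B_t$ be its bag and $U_t$ the set of vertices whose new leaves lie in the subtree of $t$.
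A vertex of $U_t\setminus B_t$ occurs only in bags of this subtree, while a vertex outside $U_t\cup B_t$ occurs in none of them. Two such vertices are therefore non-adjacent.
Since $B_t$ contains at most $2k$ vertices of $H_p$, we get $\mu_{H_p}(U_t\cap V(H_p))\le 2k+2^{2k}$.
Finally, delete the nodes with $U_t=\emptyset$ and suppress the nodes with one child.
\end{proof}

Planar graphs have layered treewidth at most $3$. Layered treewidth is also bounded for graphs of bounded genus, for graphs excluding a fixed apex graph
as a minor \cite{DMW}, and for graphs that can be drawn with a bounded number of crossings per edge \cite{DEW}.
Among dense graphs, those of clique-width at most $k$ have layered clique-width at most $k$: take one layer and the tree of a $k$-expression.
Unit interval graphs have layered clique-width at most $2$: take the integer parts of the left endpoints as the layering,
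and add the vertices one at a time in the order of the fractional parts, which may be assumed distinct.

A graph is \emph{$q$-labelled} if each vertex has a label from $\{1,\ldots,q\}$. A class $\cal X$ of $q$-labelled graphs is
\emph{interpretable in $\W$} if there are first-order formulas $\varphi_V(x)$, $\varphi_E(x,y)$ and $\varphi_1(x),\ldots,\varphi_q(x)$,
using only adjacency and equality, with the following property. For each $H\in\cal X$ there is an unlabelled graph $G\in\W$ with $V(H)\subseteq V(G)$
in which these formulas define the vertices, the edges and the labels of $H$. We say that $G$ \emph{encodes} $H$. We shall prove that
\begin{itemize}
\item every class of bounded layered clique-width is interpretable in $\W$ (Section~\ref{secint}),
\item $\W$ has no infinite antichain (Section~\ref{secwqo}).
\end{itemize}
Together with Lemma~\ref{ltw}, this gives our main result.

\begin{theorem}\label{main}
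The hereditary class $\W$ is well-quasi-ordered by induced subgraphs, and every class of bounded layered clique-width
is interpretable in $\W$ with encodings of linear size. In particular, this holds for the class of all planar graphs.
\end{theorem}

\section{Planar graphs are interpretable in $\W$}
\label{secint}

A \emph{cograph} is a graph built from single vertices by disjoint unions and complete joins.
Given a cograph $K$ and an arbitrary function $\lambda:V(K)\to\Z$, we define a graph $W(K,\lambda)$ on $V(K)$.
Two distinct vertices $x,y$ with $\delta=\lambda(x)-\lambda(y)$ are adjacent in it if and only if
\begin{itemize}
\item $\delta=0$ and $xy\in E(K)$, or
\item $|\delta|=1$ and $xy\notin E(K)$, or
\item $|\delta|\ge2$ and $\omega(\delta)$ is odd.
\end{itemize}

\begin{lemma}\label{realize}
Every graph $W(K,\lambda)$ belongs to $\W$.
\end{lemma}

\begin{proof}
There is an injection $r:V(K)\to\Z$ such that $\nu(r(x)-r(y))$ is odd exactly when $xy\in E(K)$. Indeed, suppose that $K$ is built from
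$K_1$ and $K_2$, which have such injections $r_1$ and $r_2$. Use $4r_1$ on $K_1$. On $K_2$, use $4r_2+1$ for a disjoint union and $4r_2+2$ for a join.

Choose an even $t\ge2$ such that $|\lambda(x)-\lambda(y)|\le 2^t-2$ for all $x,y$, and put $f(x)=\lambda(x)+2^tr(x)$. This map is injective.
Let $x\neq y$ and $\delta=\lambda(x)-\lambda(y)$. By Lemma~\ref{arith}, the number $\omega(f(x)-f(y))$ equals $t+\nu(r(x)-r(y))+|\delta|$ if $|\delta|\le1$,
and it equals $\omega(\delta)$ otherwise. Hence $f$ embeds $W(K,\lambda)$ in $W$ as an induced subgraph.
\end{proof}

The next lemma allows our formulas to use a bounded number of colours. Recall that a \emph{module} is a set $S$ of vertices such that each vertex outside $S$
is adjacent to all or to none of $S$.

\begin{lemma}\label{colours}
For every $c$ there are first-order formulas $\theta_1(x),\ldots,\theta_c(x)$ with the following property.
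If the vertices of $G_0=W(K,\lambda)$ are coloured with $1,\ldots,c$, then $G_0$ is an induced subgraph of a graph $G\in\W$ with at most
$(c+3)|V(G_0)|$ vertices in which $\theta_i$ defines the set of vertices of $G_0$ of colour $i$.
\end{lemma}

\begin{proof}
For a vertex $z$ of colour $i$, let $M_z$ be the disjoint union of a single vertex and a star with centre $z$ and $i+1$ leaves.
Obtain $G$ by substituting $M_z$ for each $z$, so that $M_z$ and $M_{z'}$ are completely joined if $zz'\in E(G_0)$ and have no edges between them otherwise.
The same substitution turns $K$ into a cograph $K'$. We have $G=W(K',\lambda')$, where $\lambda'$ equals $\lambda(z)$ on $M_z$. So $G\in\W$ by Lemma~\ref{realize}.

Let $\theta_i(x)$ say that $x$ is the centre of an induced star with $i+1$ leaves whose vertex set is a module. The star of each $M_z$ is a module of $G$.
It remains to show that no other module $S$ induces a star with at least two leaves.

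Suppose that $S$ contains adjacent vertices $u\in M_z$ and $u'\in M_{z'}$ with $z\ne z'$. As $M_z$ is disconnected, it has a vertex $w\ne u$ non-adjacent to $u$.
This vertex is adjacent to $u'$, so $w\in S$. Likewise $S$ contains a vertex $w'\ne u'$ of $M_{z'}$. Then $u,u',w,w'$ form a cycle in $S$, which is impossible.
Since $S$ is connected, it therefore lies in the star of a single $M_z$, and it contains $z$ and a leaf. Every other leaf of this star is adjacent to $z$ but not to that leaf.
Hence $S$ is the whole star.
\end{proof}

A \emph{forest order} is a partial order in which the elements below any given element form a chain. Its comparability graph is a cograph,
since each connected component has a vertex adjacent to all its other vertices. We now show that a graph of $\W$ can store a forest order together with
a partition into layers that is unrelated to this order.

\begin{lemma}\label{forest}
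Fix $q$. Let $S$ be a non-empty finite set with a forest order $\preceq$, a function $\lambda:S\to\{0,\ldots,m\}$ and labels from $\{1,\ldots,q\}$.
Then one can construct, in time polynomial in $|S|+m$, a graph $G\in\W$ with $O(|S|+m)$ vertices and $S\subseteq V(G)$, in which
first-order formulas depending only on $q$ define the set $S$, its labels, and the following relations on $S$:
$$\lambda(u)=\lambda(v),\qquad \lambda(u)+1=\lambda(v),\qquad u\preceq v\ \text{ and }\ |\lambda(u)-\lambda(v)|\le1 .$$
\end{lemma}

\begin{proof}
Extend the forest order by giving each $v\in S$ a new child $v^*$, so that for $u\in S$ we have $u\preceq v^*$ if and only if $u\preceq v$.
Let $F$ be the comparability graph of the extended order. Let $s$ be the least integer with $2^s\ge m+4$, and let $M=m+14\cdot2^s$.
Form a cograph $K$ by joining $F$ completely to an independent set $\{b_0,\ldots,b_m\}$ and then adding isolated vertices $a_0,\ldots,a_M$.
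Put $\lambda(v^*)=\lambda(v)$, $\lambda(a_p)=p$ and $\lambda(b_p)=p$, and let $G_0=W(K,\lambda)$.

Colour $G_0$ so as to distinguish five kinds of vertices: the elements of $S$, the vertices $v^*$, the vertices $b_p$, the vertices $a_p$ with $p\le m$, and the other vertices $a_p$.
The colour of $v\in S$ also records its label and $\lambda(v)\bmod 3$. By Lemma~\ref{colours}, it suffices to define the three relations in the coloured graph $G_0$.
We do this in three steps.

\medskip\noindent
(1) \emph{Let $x,y$ be vertices of $G_0$ with $\lambda(x),\lambda(y)\le m$. Then $\lambda(x)=\lambda(y)$ if and only if at most three of the vertices $a_i$
are adjacent to exactly one of $x,y$.}

If $\lambda(x)=\lambda(y)=p$, then each $a_i$ with $|i-p|\ge2$ is adjacent to both or to neither. Suppose instead that $\lambda(x)=p$ and $\lambda(y)=p+e$ with $1\le e\le m$.
Consider the indices $i=p+j2^t\le M$ with $t\in\{s,s+1\}$ and $j\in\{1,3,5,7\}$. Both $i-p$ and $i-p-e$ are at least $4$, so adjacency of $a_i$ to $x$ and to $y$
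is decided by $\omega$. By Lemma~\ref{arith},
$$\omega(i-p)=t,\qquad \omega(i-p-e)=\begin{cases}t+1&\text{if } e=1,\\ \omega(e)&\text{if } e\ge2.\end{cases}$$
For at least one of the two values of $t$, these numbers have different parities. This gives four vertices $a_i$ adjacent to exactly one of $x,y$.

\medskip\noindent
(2) \emph{Let $u,v\in S$ and $p=\lambda(v)$. Then $|\lambda(u)-p|\le1$ if and only if $u$ is adjacent to exactly one of $a_p,b_p$.}

This holds by the definition of $W(K,\lambda)$, because in $K$ the vertex $u$ is adjacent to $b_p$ but not to $a_p$.
By (1), the vertices $a_p$ and $b_p$ are definable from $v$. Using the residues modulo $3$, we can therefore define the relation $\lambda(u)-\lambda(v)=\delta$
for each $\delta\in\{-1,0,1\}$.

\medskip\noindent
(3) \emph{Let $u,v\in S$ and $|\lambda(u)-\lambda(v)|\le1$. Then $u\preceq v$ if and only if every vertex $w^*$ with $\lambda(w^*)=\lambda(v)$ that is adjacent to $v$ in $K$
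is also adjacent to $u$ in $K$.}

One direction is the transitivity of $\preceq$, and for the other we take $w=v$. By (1), we can quantify over these vertices $w^*$.
Their adjacency to $v$ is the same in $K$ as in $G_0$. Their adjacency to $u$ is the same in the two graphs if $\lambda(u)=\lambda(v)$, and is reversed otherwise.
So the condition in (3) is expressed by a first-order formula in $G_0$.
\end{proof}

To pass from trees to graphs we use a theorem of Colcombet. In it, a binary tree is viewed as a structure with the ancestor relation and with labels on the nodes,
which also tell left children from right children.

\begin{lemma}[\cite{Col}]\label{colcombet}
Let $\psi(x,y)$ be an {\sc mso} formula on binary trees with labels from a finite alphabet. There are an {\sc mso}-definable assignment of additional labels from a finite alphabet,
and a first-order formula $\psi'(x,y)$ that may use them, such that $\psi$ and $\psi'$ define the same relation in every tree.
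\end{lemma}

Being {\sc mso}-definable on trees, the additional labels can be computed in polynomial time. We can now prove the main result of this section.

\begin{theorem}\label{interpret}
For all $k$ and $q$, the $q$-labelled graphs of layered clique-width at most $k$ are interpretable in $\W$.
Given such a graph with $n$ vertices and a layered decomposition of width at most $k$, an encoding with $O(n)$ vertices can be constructed in polynomial time.
\end{theorem}

\begin{proof}
Let $(\lambda,T)$ be a decomposition of $H$ of width at most $k$. We may assume that layers $0$ and $m$ are non-empty and that no two consecutive layers are empty, so $m<2n$.
For $0\le p\le m$, let $T_p$ be the binary tree formed by the vertices of $H_p$ and their least common ancestors in $T$.

We first define $H_p$ in $T_p$. Consider a node of $T_p$ with set of leaves $U$. Partition $U$ according to neighbourhoods in $V(H_p)\setminus U$,
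and number the at most $k$ classes. At an internal node, each class of a child is contained in one class of the node. Moreover, a class of the left child and a class of the right
child are either completely adjacent or completely non-adjacent. Record both pieces of information in the label of the node.
An {\sc mso} formula depending only on $k$ now defines adjacency of two leaves: it follows their class numbers up to their least common ancestor and reads the label there.
By Lemma~\ref{colcombet}, after adding further labels to each $T_p$, a first-order formula $\psi'$ depending only on $k$ defines the edges of $H_p$ in $T_p$.

Next we place all the trees $T_p$ in one forest order. Let $S$ consist of $V(H)$ and the pairs $(t,p)$ such that $t$ is an internal node of $T_p$. Each vertex is a leaf of at most two
trees $T_p$, so $|S|\le3n$. Put $\lambda(t,p)=p$. Let $(t,p)\preceq(t',p')$ if $t$ is a proper ancestor of $t'$ in $T$, or if $t=t'$ and $p\le p'$.
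For $v\in V(H)$, let $(t,p)\preceq v$ if $t$ is an ancestor of $v$. The vertices of $H$ are the maximal elements.
Then $\preceq$ is a forest order, and $T_p$ is its restriction to
$$S_p=\{x\in S:\lambda(x)=p\}\ \cup\ \{v\in V(H):\lambda(v)=p+1\}.$$
Let the label of $x\in S$ record whether $x\in V(H)$, as well as the label of $x$ in $T_{\lambda(x)}$.
If $x\in V(H)$, it also records the label of $x$ in $H$ and, when $\lambda(x)>0$, the label of $x$ in $T_{\lambda(x)-1}$.
The number of labels is bounded in terms of $k$ and $q$.

Apply Lemma~\ref{forest}. In the resulting graph $G$, the vertices and labels of $H$ are definable.
Given $u\in V(H)$ with $\lambda(u)=p$, so are the set $S_p$ and the labels of $T_p$. So is the order of $T_p$, since $\lambda$ takes only the values $p$ and $p+1$ on $S_p$.
Finally, $uv$ is an edge of $H$ if and only if, after possibly exchanging $u$ and $v$, we have $v\in S_{\lambda(u)}$ and $\psi'(u,v)$ holds in $T_{\lambda(u)}$.
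This is a first-order condition in $G$.
\end{proof}

\begin{cor}\label{mso}
There is a polynomial-time algorithm that transforms each $n$-vertex graph $F$ into a graph $G\in\W$ with $O(n^2)$ vertices, with the following property.
For every {\sc mso} sentence $\psi$ there is an {\sc mso} sentence $\psi^*$, independent of $F$, such that $F$ satisfies $\psi$ if and only if $G$ satisfies $\psi^*$.
\end{cor}

\begin{proof}
Let $V(F)=\{1,\ldots,n\}$ and let $H$ be the $n\times n$ grid. The label of $(i,j)$ records the parities of $i$ and $j$, whether $i=j$, and whether $ij\in E(F)$.
The parities tell horizontal edges from vertical ones. Hence lying in the same row, or in the same column, is {\sc mso}-definable in $H$.
It follows that a copy of $F$ is {\sc mso}-definable on the diagonal: $(i,i)$ and $(j,j)$ are adjacent if the label of the vertex in row $i$ and column $j$ says so.

Taking the columns as layers and the unions of two consecutive rows as bags shows that $H$ has layered treewidth at most $2$.
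The proof of Lemma~\ref{ltw} gives a layered decomposition of bounded width, and Theorem~\ref{interpret} gives an encoding $G$ of $H$.
To obtain $\psi^*$, substitute into $\psi$ the formulas defining $F$ in $H$, and then the formulas defining $H$ in $G$.
\end{proof}

Taking $\psi$ to express $3$-colourability, we obtain a fixed {\sc mso} sentence that is NP-hard to check on $\W$.
Similarly, each level of the polynomial hierarchy has an {\sc mso}-definable complete problem \cite{AFS}, so for each level some {\sc mso} sentence is hard on $\W$.

\section{$\W$ is WQO by induced subgraphs}
\label{secwqo}

A quasi-order is a well-quasi-order if every infinite sequence $x_1,x_2,\ldots$ has indices $i<j$ with $x_i\le x_j$.
If the vertices of two graphs have labels from a quasi-order, a \emph{labelled embedding} is an induced subgraph embedding that sends each vertex to a vertex
whose label is at least as large. A class is \emph{labelled} {\sc wqo} if, for every well-quasi-order of labels, its labelled graphs are well-quasi-ordered by labelled embeddings.
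We use the following consequence of Kruskal's tree theorem.

\begin{lemma}[\cite{Dam,AL}]\label{cographs}
The class of cographs is labelled {\sc wqo}.
\end{lemma}

Call a finite set of integers \emph{spaced} if it contains no two consecutive integers.

\begin{lemma}\label{spaced}
Every graph in $\W$ is isomorphic to $W[X]$ for a spaced set $X$.
\end{lemma}

\begin{proof}
Given a finite set $Y$, choose an odd $t\ge3$ such that all differences in $Y$ are at most $2^t-2$. Multiply $Y$ by $1+2^t$.
The new set is spaced, and a difference $\delta$ becomes $d=\delta+2^t\delta$. We apply Lemma~\ref{arith}. If $|\delta|\ge2$, then $\omega(d)=\omega(\delta)$.
If $|\delta|=1$, then $\omega(d)=t+1$ is even, so the pair remains non-adjacent.
\end{proof}

We say that $X$ has a \emph{run} of length $\ell$ if there are integers $a$ and $t$ with $2^t\ge\ell$ such that $X$ meets each of the residue classes
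$a,a+1,\ldots,a+\ell-1$ modulo $2^t$. We first treat sets with long runs.

\begin{lemma}\label{long}
For every $G\in\W$ there is an $\ell$ such that $G$ is an induced subgraph of $W[X]$ whenever $X$ has a run of length $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{spaced} and a translation, we may write $G=W[Y]$ for a spaced set $Y\subseteq\{0,\ldots,n\}$ with $n\ge2$. Let $\ell=n+2$, and let $a$ and $t$
describe a run of length $\ell$ in $X$. For each $y\in Y$, choose $x_y\in X$ with $x_y\equiv a+y\pmod{2^t}$.
For distinct $y,y'\in Y$ we have $2\le|y-y'|\le2^t-2$. Hence $x_y\ne x_{y'}$, and $\omega(x_y-x_{y'})=\omega(y-y')$ by Lemma~\ref{arith}(b).
So $y\mapsto x_y$ is the required embedding.
\end{proof}

If there is no long run, the graph is described by a cograph and a bounded number of colours.

\begin{lemma}\label{short}
Let $s\ge2$ and let $X$ be a spaced set with no run of length $2^s$. Then there is a cograph $K$ on $X$ with the following property.
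Let $x,y\in X$ be distinct, and let $x-y\equiv\delta\pmod{2^s}$ with $-1\le\delta\le2^s-2$. Then $x$ and $y$ are adjacent in $W$ if and only if
\begin{itemize}
\item $\delta=0$ and $xy\in E(K)$, or
\item $|\delta|=1$ and $xy\notin E(K)$, or
\item $\delta\ge2$ and $\omega(\delta)$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge s$, call $x,y\in X$ \emph{$t$-linked} if $x-y$ is congruent to $-1$, $0$ or $1$ modulo $2^t$. Call the connected components of this relation \emph{$t$-blocks}.
The residues of a $t$-block modulo $2^t$ are cyclically consecutive. As there is no run of length $2^s$, there are at most $2^s-1$ of them.

Elements that are $(t+1)$-linked are also $t$-linked, so each $t$-block is a union of $(t+1)$-blocks. Since $X$ is finite and spaced, the $t$-blocks are singletons for large $t$.
For distinct $x,y$ in the same $s$-block, let $t(x,y)$ be the largest $t$ for which they lie in the same $t$-block.
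Join $x$ and $y$ in $K$ if they lie in the same $s$-block and $t(x,y)$ is odd.
Then $K$ is the disjoint union of the graphs induced by the $s$-blocks. Each $t$-block induces the join of its $(t+1)$-blocks if $t$ is odd, and their disjoint union if $t$ is even.
Hence $K$ is a cograph.

Let $x,y,\delta$ be as in the statement. If $\delta\ge2$, the claim follows from Lemma~\ref{arith}(b). Otherwise $x$ and $y$ are $s$-linked, and we put $t=t(x,y)$.
As they lie in one $t$-block, we have $x-y\equiv\delta'\pmod{2^t}$ for some $\delta'$ with $|\delta'|\le2^s-2$.
Now $\delta'\equiv\delta\pmod{2^s}$ and $|\delta'-\delta|<2^s$, so $\delta'=\delta$.
On the other hand, $x-y\not\equiv\delta\pmod{2^{t+1}}$, because $x$ and $y$ are not $(t+1)$-linked.
Thus $\nu(x-y-\delta)=t$, and Lemma~\ref{arith}(a) gives $\omega(x-y)=t+|\delta|$. The claim follows from the definition of $K$.
\end{proof}

Lemmas~\ref{long} and \ref{short} yield the main result of this section, which completes the proof of Theorem~\ref{main}.

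\begin{theorem}\label{wqo}
The class $\W$ is {\sc wqo} by induced subgraphs. Moreover, each proper hereditary subclass of $\W$ is labelled {\sc wqo} and has bounded clique-width.
\end{theorem}

\begin{proof}
Let $\cal X$ be a hereditary subclass that omits some $G\in\W$, and represent its graphs by spaced sets. By Lemma~\ref{long}, there is an $s\ge2$ such that
none of these sets has a run of length $2^s$.

Consider an infinite sequence $W[X_1],W[X_2],\ldots$ of graphs from $\cal X$ with labels from a well-quasi-order $Q$. Let $K_i$ be the cograph on $X_i$ given by Lemma~\ref{short}.
Label each vertex of $K_i$ by the pair consisting of its label in $Q$ and its residue modulo $2^s$, where residues are compared by equality. These pairs are well-quasi-ordered.
By Lemma~\ref{cographs}, some $K_i$ has a labelled embedding in some $K_j$ with $i<j$. This map preserves residues, so by Lemma~\ref{short}
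it is also a labelled embedding of $W[X_i]$ in $W[X_j]$. Hence $\cal X$ is labelled {\sc wqo}.

To bound the clique-width of $W[X]\in\cal X$, follow the construction of its cograph $K$, using the residues modulo $2^s$ as labels.
Whenever two parts are combined, Lemma~\ref{short} shows that the edges between them are determined by the residues and by the type of the operation.
They can be added by temporarily giving one part a second set of $2^s$ labels. So the clique-width is at most $2^{s+1}$.

Finally, let $G_1,G_2,\ldots$ be an infinite sequence in $\W$. If no later graph contains $G_1$ as an induced subgraph, then $G_2,G_3,\ldots$ lie in a proper hereditary
subclass of $\W$. We have just shown that this subclass is {\sc wqo}, so some $G_i$ is an induced subgraph of some $G_j$ with $i<j$.
\end{proof}

\end{document}
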